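\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\dd}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\sms}{\setminus}
\newcommand{\D}{\mathsf{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\muhom}{\mu\mathit{hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

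\title{Unit conormals as complete invariants of braids and tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that two braids in a compact surface, with any number of strands, are equivalent as soon as their unit conormals are Legendrian isotopic relative to the boundary. Dattin had proved this for local 2-braids. The conormal also determines every tangle and every link in a compact aspherical 3-manifold. In $\RR^3$ this removes the mirror ambiguity from the theorem of Shende and Ekholm--Ng--Shende. In a spherical 3-manifold the oriented conormal is a complete invariant, and a lens space shows that the orientation cannot be forgotten. The proofs use microlocal sheaves.
\end{abstract}

A smooth isotopy of a submanifold moves its unit conormal by a Legendrian isotopy. In \cite{Dat22a}, Dattin studied the converse for submanifolds with boundary. He considered local 2-braids, whose two strands turn around each other inside a small disk of a surface. Using wrapped sutured Legendrian homology, he proved that such a braid is determined by its conormal, taken up to Legendrian isotopy with fixed boundary. He also outlined, without proofs, a programme for pure braids with more strands.

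Here we prove the statement for all braids in all compact surfaces. We then replace braids by arbitrary tangles, and the thickened surface by an arbitrary $P^2$-irreducible 3-manifold. In that generality the statement needs one correction, which concerns orientations and only affects spherical manifolds.

\subsection*{Conormal setting}

\paragraph{Tangles and braids.} Let $M$ be a compact connected smooth 3-manifold, not necessarily orientable, and possibly with boundary. A {\it tangle} is a compact unoriented 1-submanifold $T\subset M$, transverse to $\dd M$, with $\dd T=T\cap\dd M$. Closed components are allowed. An isotopy is {\it rel boundary} if it is stationary near $\dd M$.

Let $\Si$ be a compact connected surface and $P$ a non-empty finite subset of its interior. A {\it braid} is a tangle in $\Si\times[-1,1]$ with boundary $P\times\{\pm1\}$, made of graphs of paths which are constant near $\pm1$. Two braids are {\it equivalent} if they are isotopic through braids.

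\paragraph{Unit conormal.} The unit conormal $\La_T\subset ST^*M$ consists of the directions of covectors, based on $T$, which vanish on the tangent line to $T$. A {\it Legendrian isotopy rel boundary} is a smooth path of compact embedded Legendrians which is stationary over a neighbourhood of $\dd M$. The surface $\La_T$ can be identified with the boundary of a tube around $T$, so an orientation of $M$ orients $\La_T$.

\subsection*{Main results}

\subsubsection*{Invariant of braids}

\begin{MainThm}\label{T.braids}
Let $\Si$ be any compact connected surface. Two braids $B,B'\subset\Si\times[-1,1]$, with any number of strands, are equivalent if and only if $\La_B$ and $\La_{B'}$ are Legendrian isotopic rel boundary.
\end{MainThm}

This contains \cite[Theorem 5]{Dat22a}. Indeed the sutured manifold used there is a subdomain of $ST^*M$, and sutured Legendrians are cylindrical near the suture, so an isotopy with fixed boundary extends to an isotopy rel boundary in our sense.

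\subsubsection*{Invariant of tangles}

A 3-manifold is $P^2$-irreducible if every embedded sphere bounds a ball and there is no two-sided projective plane. By the sphere theorem and geometrisation, a compact connected 3-manifold is $P^2$-irreducible exactly when it is aspherical or a spherical space form $S^3/\Gamma$; see \cite{AFW15,Hem76}.

\begin{MainThm}\label{T.tangles}
Let $T,T'$ be tangles in a compact connected 3-manifold $M$.
\begin{enumerate}
\item[(a)] If $M$ is aspherical, then $T$ and $T'$ are isotopic rel boundary if and only if $\La_T$ and $\La_{T'}$ are Legendrian isotopic rel boundary.
\item[(b)] If $M=S^3/\Gamma$, then $T$ and $T'$ are isotopic if and only if $\La_T$ and $\La_{T'}$ are isotopic as oriented Legendrians.
\end{enumerate}
\end{MainThm}

The word ``oriented'' cannot be removed from (b): the lens space $L(5,2)$ contains two non-homotopic knots with Legendrian isotopic conormals (Example~\ref{E.lens}). Part (a) covers string links, and closed braids in $\Si\times S^1$ for $\Si$ aspherical. Taking for $M$ a large ball gives the following.

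\begin{MainCor}\label{C.links}
Two links in $\RR^3$ with Legendrian isotopic conormals are isotopic. In particular the conormal torus distinguishes every chiral knot from its mirror image.
\end{MainCor}

Without irreducibility of $M$ we still obtain a diffeomorphism. Call a diffeomorphism of $M$ {\it $\pi_1$-trivial} if it has a lift to the universal cover which commutes with the deck transformations and is the identity over $\dd M$.

\begin{MainThm}\label{T.diffeo}
Assume that $\dd M\neq\emptyset$, or that $\pi_1(M)$ is not virtually cyclic. Let $T$ be a tangle with aspherical complement. If $\La_T$ and $\La_{T'}$ are Legendrian isotopic rel boundary, then a $\pi_1$-trivial diffeomorphism of $M$ maps $T$ to $T'$.
\end{MainThm}

\subsection*{Relation to other works}

\paragraph{Knots in $\RR^3$.} Shende \cite{She19} proved that the conormal torus determines a knot up to mirror image. He also proved that it determines a non-split link, provided the Legendrian isotopy respects meridians and longitudes. Ekholm, Ng and Shende \cite{ENS18} gave a proof of the statements about knots by holomorphic curves. Corollary~\ref{C.links} removes the mirror, the non-splitness and the condition on the isotopy.

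Our starting point is Shende's method. He applies the quantisation theorem of \cite{GKS12}, recognises the sheaves supported on the knot, and passes to their orthogonal. He then recovers the knot group from the units of its group ring, and the peripheral data from $\muhom$. Proposition~\ref{P.conseq} and Section~\ref{S.groupoid} adapt these ideas to groupoids and to the universal cover. The same method was recently applied to clean Lagrangian intersections by Asano and Okamoto \cite{AO26}.

\paragraph{Closed manifolds.} The proofs in \cite{She19,ENS18} need a fibre which the isotopy avoids, and Shende explicitly leaves the case of $S^3$ open. Dattin's invariant of hyperbolic knots in $S^3$ \cite{Dat22b} also uses a fibre in the complement of the conormal. Section~\ref{S.support} replaces the fibre by other arguments, and Theorem~\ref{T.tangles}(b) settles the question for oriented conormals.

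\paragraph{Braids.} The idea of recovering a braid from its action on the fundamental group of the punctured surface is the one proposed in \cite[\S5.4]{Dat22a}. That action misses the full twist on the sphere, just as the knot group misses the mirror. We detect the mirror by the parity of a Maslov index, and the full twist by a second Stiefel--Whitney class. That sheaves constrain these two characteristic classes is known from \cite[\S7.5]{KS90} and from Guillermou's work \cite{Gui23}.

\subsection*{Organisation}

Section~\ref{S.sheaves} collects the sheaf-theoretic tools. Section~\ref{S.support} shows that, in the situations of interest, sheaves supported on one tangle are sent to sheaves supported on the other. In Section~\ref{S.groupoid} we deduce an isomorphism between the fundamental groupoids of the exteriors. Theorem~\ref{T.braids} is proved in Section~\ref{S.braids}, and Theorems~\ref{T.tangles} and~\ref{T.diffeo} in Section~\ref{S.tangles}, which ends with the cases we leave open.

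\tableofcontents

\section{Unit conormals and microlocal sheaves}\label{S.sheaves}

\subsection{Isotopies and exteriors}\label{SS.setup}

Fix a Legendrian isotopy rel boundary from $\La_T$ to $\La_{T'}$, with $T\neq\emptyset$. Let $M^+$ be $M$ with an open collar attached along $\dd M$; corners are rounded when needed. By the isotopy extension theorem \cite[Theorem 2.6.2]{Gei08}, the isotopy is induced by a contact isotopy $(\vphi_t)_{t\in\RR}$ of $ST^*M^+$ with $\vphi_0=\Id$. We choose its Hamiltonian $H_t$ to vanish over a neighbourhood of $M^+\sms\mathring M$, and for $t\notin[1/3,2/3]$. We write $\vphi$ for $\vphi_1$ and for its restriction $\La_T\to\La_{T'}$. The contact lift of a diffeomorphism $f$ is denoted $f_*$.

The projection $p:\La_T\to T$ is a circle bundle, whose fibres we call {\it meridians}. Hence $\vphi$ induces a bijection between the components of $T$ and those of $T'$. If $S$ is a union of components of $T$, then $S'$ denotes the corresponding part of $T'$.

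The {\it exterior} $E$ of $T$ is the complement in $M$ of an open tubular neighbourhood. We identify $\La_T$ with the boundary of the tube by a bundle isomorphism $e$ which sends $\xi$ to a normal direction on which $\xi$ is negative. Make the same choices for $T$ and $T'$ near $\dd M$. We get a diffeomorphism
\[ h:\dd E\to\dd E',\qquad h=\Id\ \text{ on }E\cap\dd M,\qquad h=e'\vphi e^{-1}\ \text{ on }e(\La_T). \]

\subsection{From a Legendrian isotopy to an equivalence of categories}\label{SS.equiv}

We will pass to covering spaces, so until the end of Section~\ref{S.support} we use a more general setting. Let $Y$ be a connected 3-manifold without boundary, and let $N,N'$ be non-empty 1-submanifolds which are closed as subsets. Let $\vphi_t$ be a contact isotopy of $ST^*Y$ with $\vphi(\La_N)=\La_{N'}$. Its Hamiltonian vanishes for $t\notin[1/3,2/3]$, and over an open set $U\subset Y$ which may be empty. We also view $\vphi_t$ as a homogeneous Hamiltonian isotopy of $T^*Y\sms 0$.

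Sheaves have coefficients in a field $k$ and may have infinite rank. We take $k=\FF_2$ unless stated otherwise, but the present section holds over any field. A complex is {\it microsupported in} a set if its microsupport, away from the zero section, lies in that set.

Let $\D_N$ be the full subcategory of the locally bounded derived category of $Y$ formed by the complexes microsupported in $\La_N$. By \cite[Proposition 8.4.1]{KS90}, these are the complexes whose cohomology sheaves are locally constant on $N$ and on $Y\sms N$. The inclusions of these two sets are denoted $i$ and $j$. The {\it movie} of the isotopy is the conic Lagrangian submanifold
\[ \hat\La=\big\{(\vphi_t(\xi),\,t,\,-H_t(\vphi_t(\xi)))\ :\ \xi\in T^*_NY\sms0,\ t\in\RR\big\}\subset T^*(Y\times\RR). \]
It is diffeomorphic to $\RR_{>0}\times\La_N\times\RR$.

\begin{thm}[{\cite[Theorem 3.7 and Proposition 3.12]{GKS12}}]\label{T.GKS}
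Let $J$ be an open interval and $t\in J$. Restriction to $Y\times\{t\}$ is an equivalence from the locally bounded complexes on $Y\times J$ microsupported in $\hat\La$ to the locally bounded complexes on $Y$ microsupported in $\vphi_t(\La_N)$.
\end{thm}

For $F\in\D_N$, let $\hat F$ be its extension to $Y\times\RR$, and set $\Phi F=\hat F|_{t=1}$. We get an equivalence $\Phi:\D_N\to\D_{N'}$ with $\Phi k_Y=k_Y$, whose inverse comes from the reversed isotopy. Applying the theorem to a union of components $S$ shows that $\Phi\D_S=\D_{S'}$.

On an open set $O\times J$ over which $H$ vanishes, $\hat F$ is pulled back from $O$ \cite[Propositions 5.4.5 and 2.7.8]{KS90}. This applies for $t<1/3$, for $t>2/3$, and over $U$. In particular there is a natural isomorphism
\begin{equation}\label{Eq.U}
F|_U\simeq(\Phi F)|_U.
\end{equation}

For $F,G\in\D_N$, let $\mu(G,F)$ be the complex on $\La_N$ defined by the conic complex $\muhom(G,F)$.

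\begin{lem}\label{L.transport}
There is a canonical isomorphism $\mu(G,F)\simeq\vphi^*\mu(\Phi G,\Phi F)$, natural in $F$ and $G$. Over $U$ it is induced by \eqref{Eq.U}.
\end{lem}

\begin{proof}
Away from the zero section, $\muhom(\hat G,\hat F)$ is supported on $\hat\La$ and microsupported in the conormal of $\hat\La$ \cite[Corollaries 5.4.10 and 6.4.3]{KS90}. So it has locally constant cohomology on $\hat\La$, and is pulled back from $\La_N$. Where $\hat F$ and $\hat G$ are pulled back from $Y$, so is $\muhom(\hat G,\hat F)$ \cite[Proposition 4.4.7]{KS90}. This identifies its restrictions to $t=0$ and $t=1$ with the two complexes of the statement, and gives the assertion over $U$.
\end{proof}

The complex $\muhom(k_N,F)$ is the Fourier--Sato transform of the specialisation of $F$ along $N$ \cite[Proposition 4.4.3]{KS90}. At a covector $\xi$, this is the cohomology of $F$ on the normal plane relative to the half-plane $\{\xi<0\}$. Hence there is a natural distinguished triangle
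\begin{equation}\label{Eq.triangle}
\mu(k_N,F)\longrightarrow p^*(F|_N)\longrightarrow e^*(F|_{Y\sms N})\xrightarrow{\ +1\ }.
\end{equation}
In particular $\mu(k_N,i_*C)\simeq p^*C$ and $\mu(k_N,j_!A)\simeq e^*A[-1]$.

\subsection{Morse groups and orientations}

Assume in this subsection that $N=K$ is connected and that $Y$ is oriented. For $F\in\D_K$, let $m(F)$ be a stalk of $\mu(k_K,F)$. By \eqref{Eq.triangle} it is the fibre of the map $F_x\to F_y$, where $x\in K$ and $y\notin K$ is a nearby point.

A {\it test function} at $q\in\hat\La$ is a function $\psi$, vanishing at the base point $z$ of $q$, such that the graph of $d\psi$ meets $\hat\La$ transversely at $q$. The associated {\it Morse group} is $R\Gamma_{\{\psi\geq0\}}(\hat F)_z$. In local coordinates
\[ T_q\hat\La=\{(v,\zeta)\ :\ v\in W,\ \zeta|_W=Q(v,\cdot)\} \]
for a subspace $W$ and a symmetric form $Q$ on $W$. Transversality means that $\Hess\psi|_W-Q$ is non-degenerate. Up to sign, the signature of this form is the inertia index used in \cite[\S7.5]{KS90}. So Propositions 7.5.6 and 7.5.3 there give the following.
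\begin{itemize}
\item The Morse group does not change along a continuous path of pairs $(q,\psi)$.
\item For fixed $q$, changing $\psi$ shifts the Morse group by the change in the index of $\Hess\psi|_W-Q$.
\end{itemize}

\begin{lem}\label{L.shift}
Every Morse group of $\hat F$ is a shift of $m(F)$, by an integer which depends neither on $F$ nor on $k$. In particular there is an integer $s$, the {\rm shift} of the isotopy along $K$, such that $m(\Phi F)\simeq m(F)[s]$ for all $F\in\D_K$. It is even if and only if $\vphi:\La_K\to\La_{K'}$ preserves orientation.
\end{lem}

\begin{proof}
Since $\hat\La$ is connected and transversality is open, any two pairs $(q,\psi)$ are related by finitely many moves of the two kinds above. So their Morse groups differ by a shift independent of $F$ and $k$.

Orient $\hat\La\simeq\RR_{>0}\times\La_K\times\RR$, and give each pair the sign of the transverse intersection. A move of the first kind preserves this sign. For fixed $q$, the sign is that of $\det(\Hess\psi|_W-Q)$, up to a constant. Hence the shift between two pairs is even exactly when their signs agree.

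Near $t=0$, $\hat\La$ is the conormal of $K\times\RR$. Take $q$ there, and $\psi$ with a non-degenerate minimum along $K\times\RR$. Then $\{\psi<0\}$ is locally a half-space disjoint from $K\times\RR$, so the Morse group is $m(F)$. The sign of such a pair is a universal constant, because all triples $(Y,K,\xi)$ are locally equivalent by orientation-preserving diffeomorphisms. The same choice near $t=1$ gives $m(\Phi F)$, with the same sign if and only if $\vphi$ preserves orientation.
\end{proof}

Since $m(k_K)=k$, the shift is well defined, and it is additive under concatenation of isotopies.

\section{Support-preserving isotopies}\label{S.support}

\begin{dfn}
The isotopy is {\it support-preserving} if, for every component $K$ of $N$ and every $F\in\D_N$, the complex $F$ is supported in $K$ if and only if $\Phi F$ is supported in $K'$.
\end{dfn}

\subsection{Consequences}

\begin{prop}\label{P.conseq}
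For a support-preserving isotopy, the following hold.
\begin{enumerate}
\item[(a)] $\Phi k_K\simeq k_{K'}$ for every component $K$, and there is a unique isomorphism $\Phi k_N\simeq k_{N'}$.
\item[(b)] $\vphi$ sends meridians to curves homotopic to meridians. If $Y$ is oriented, $\vphi$ preserves the orientation of the conormals.
\item[(c)] There is a $k$-linear equivalence $\Psi$ from local systems on $Y\sms N$ to local systems on $Y\sms N'$, defined by $\Phi j_!A=j'_!\Psi A$. It comes with canonical natural isomorphisms
\[ e^*A\simeq\vphi^*e'^*\Psi A,\qquad A|_{U\sms N}\simeq(\Psi A)|_{U\sms N}, \]
which agree over $U$.
\end{enumerate}
\end{prop}

\begin{proof}
An object $F\in\D_N$ vanishes on $N$ if and only if it has no non-zero morphism to an object supported in one component. An object $G$ is supported in $N$ if and only if it receives no non-zero morphism from an object vanishing on $N$. In both cases one direction is adjunction; the other follows from the morphisms $F\to F_K$ and $G_{Y\sms N}\to G$. Hence $\Phi$ and $\Phi^{-1}$ preserve both properties.

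(a) The complex $G=\Phi k_K$ is supported in $K'$, so it is locally a direct sum of shifts of $k_{K'}$. By Lemma~\ref{L.transport}, $\mu(G,G)$ has one-dimensional stalks, so there is exactly one summand. Thus $G$ is a shifted local system of rank one on $K'$. Since $\Phi k_Y=k_Y$, we have $H^*(Y;G)\simeq H^*(K;k)$. The curves $K$ and $K'$ are both lines or both circles, because $\La_K\simeq\La_{K'}$. This forces $G\simeq k_{K'}$.

Next, $\Phi k_{N\sms K}$ lies in $\D_{N'\sms K'}$ and is supported in $N'$, so it vanishes near $K'$. Therefore $\Phi k_N\simeq k_{N'}$. The isomorphism is unique because $k=\FF_2$.

(b) Let $C$ be the local system on $K$ given by the regular representation of $\pi_1(K)$, and write $\Phi i_*C=i'_*C'$. By (a), Lemma~\ref{L.transport} and \eqref{Eq.triangle}, we have $p^*C\simeq\vphi^*p'^*C'$. So $p^*C$ has trivial monodromy along the preimage of a meridian of $K'$. That preimage therefore lies in the kernel of $\pi_1(\La_K)\to\pi_1(K)$, which the meridian generates. By symmetry $\vphi$ identifies the two kernels. Finally the shift along $K$ is zero by (a), and Lemma~\ref{L.shift} gives the claim about orientations.

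(c) For a local system $A$ we know that $\Phi j_!A=j'_!A'$, where $A'$ is a complex with locally constant cohomology. As in (b), we get a canonical isomorphism $e^*A[-1]\simeq\vphi^*e'^*A'[-1]$. Since $Y\sms N'$ is connected, $A'$ is concentrated in degree zero. The same holds for $\Phi^{-1}$, so $\Psi:A\mapsto A'$ is an equivalence. The second isomorphism is \eqref{Eq.U}. The two agree over $U$ by Lemma~\ref{L.transport}, since $k_{N\cap U}$ has no non-trivial automorphism.
\end{proof}

\subsection{A geometric criterion}

For a component $K$ of $N$, let $Z_K\subset Y$ be the projection of $\bigcup_t\vphi_t(\La_K)$.

\begin{lem}\label{L.criterion}
If no $Z_K$ is dense in $Y$, the isotopy is support-preserving. This is the case when $U\neq\emptyset$.
\end{lem}

\begin{proof}
Let $F\in\D_N$ be supported in $K$, so that $F\in\D_K$. Pick $y\notin\overline{Z_K}$; in particular $y\notin K\cup K'$. The complex $\hat F$ is locally constant near $\{y\}\times\RR$, so $(\Phi F)_y\simeq F_y=0$. As $\Phi F$ is locally constant on the connected set $Y\sms K'$, it is supported in $K'$. The reversed isotopy has the same sets $Z_K$, which gives the converse. The last assertion follows from $Z_K\cap U\subset N$.
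\end{proof}

\subsection{The three-sphere}

In $S^3$ the fronts may sweep out the whole manifold, and we use the shift instead. The first step below is close to Gao's analysis of simple sheaves along a knot conormal \cite{Gao20}.

\begin{prop}\label{P.sphere}
Let $Y=S^3$. If the shift along one component $K$ of $N$ is zero, the isotopy is support-preserving.
\end{prop}

\begin{proof}
In the first three steps we work in $\D_K$. In the first two, $k$ is any field.

\medskip\noindent{\it First step: for a local system $C$ on $K$ and $y\notin K'$, the stalk $(\Phi i_*C)_y$ is concentrated in degree $-1$.}
Put $G=\Phi i_*C$. Since $\Phi k_Y=k_Y$ and $i^!k_Y\simeq k_K[-2]$, we have
\begin{equation}\label{Eq.vanish}
\Hom(k_Y,G[n])=0\ \text{ for }n<0,\qquad \Hom(G,k_Y[n])=0\ \text{ for }n\leq0.
\end{equation}
The complex $m(G)\simeq m(i_*C)$ is concentrated in degree $0$. So for $x\in K'$ the map $H^n(G)_x\to H^n(G)_y$ is bijective for $n\neq-1,0$ and surjective for $n=0$.

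For $n\neq-1,0$ the sheaf $H^n(G)$ is thus locally constant on $S^3$, hence constant. Applying \eqref{Eq.vanish} to the lowest and highest non-zero cohomology sheaves, we see that $G$ lies in degrees $-1$ and $0$.

Surjectivity for $n=0$ shows that the meridian acts trivially on $H^0(G)_y$. The meridian normally generates $\pi_1(S^3\sms K')$, so $j'_*j'^*H^0(G)$ (the underived direct image) is a constant sheaf. If $H^0(G)_y\neq0$, the morphism $G\to H^0(G)\to j'_*j'^*H^0(G)$ yields a non-zero morphism $G\to k_Y$. This contradicts \eqref{Eq.vanish}.

It follows that $V(C)=H^{-1}(\Phi i_*C)_y$ is an exact functor of $C$.

\medskip\noindent{\it Second step: $V(C)=0$ if $C$ has rank one.}
Take a small ball, disjoint from $K\cup K'$, of regular values of the map $\La_K\times[0,1]\to Y$ given by the isotopy. Over this ball, the projection of $\hat\La$ to $Y\times\RR$ is a finite union of graphs $t=u_a(y)$. After passing to a smaller ball, any two of the functions $u_a$ are everywhere equal or everywhere different. Fix $y$ in this ball.

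Along $\{y\}\times[0,1]$, the stalk of $\hat F$ changes only where we cross one of these graphs. At a crossing $(y,t_0)$, the fibre of each map $\hat F_{(y,t_0)}\to\hat F_{(y,t_0\pm\varepsilon)}$ is zero or a Morse group, according to which coorientations of the graph belong to $\hat\La$. By Lemma~\ref{L.shift}, there is therefore an integer $\delta$, independent of $F\in\D_K$, such that
\[ \chi\big((\Phi F)_y\big)=\chi(F_y)+\delta\,\chi(m(F)). \]
More precisely, if $m(F)$ and one of the two stalks are finite-dimensional, then so is the other, and the formula holds.

For $F=i_*C$ with $C$ of rank one, the first step gives $\delta=-\dim V(C)\leq0$. For $F=\Phi^{-1}k_{K'}$, the first step applied to the reversed isotopy gives $-\delta=\chi(F_y)\leq0$. Hence $\delta=0$ and $V(C)=0$.

\medskip\noindent{\it Third step: $V=0$.}
Let $C_0$ have as stalk the field of rational functions $k(u)$, with monodromy $u$. Forgetting scalars does not change microsupports, so it commutes with $\Phi$. The second step, over the field $k(u)$, thus gives $V(C_0)=0$. Likewise $\Phi$ commutes with tensoring by a vector space, so $V$ vanishes on direct sums of copies of $C_0$. Every $k[u^{\pm1}]$-module is a subquotient of such a sum, so $V=0$ by exactness.

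An object of $\D_K$ supported in $K$ is a finite extension of shifted local systems. So its image is supported in $K'$. The same argument applies to $\Phi^{-1}$.

\medskip\noindent{\it Fourth step: the other components.}
Let $F\in\D_N$ be supported in a component $K_1\neq K$. It has no non-zero morphism to an object supported in $K$. By the third step, $\Phi F$ has none to an object supported in $K'$, so it vanishes on $K'$. But $\Phi F$ is locally constant on $Y\sms K_1'$, hence it is supported in $K_1'$. The converse follows by symmetry.
\end{proof}

The geodesic flow of the round $S^3$ at time $\pm\pi$ is the contact lift of the antipodal map $a$. So it maps $\La_{N'}$ to $\La_{a(N')}$.

\begin{cor}\label{C.sphere}
Let $Y=S^3$ and assume that $\vphi:\La_N\to\La_{N'}$ preserves orientation. Then the isotopy, followed by the geodesic flow for a suitable time in $\pi\ZZ$, is support-preserving.
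\end{cor}

\begin{proof}
For one of the two times $\pm\pi$, the equivalence attached to the geodesic flow is convolution with the kernel $k_{\{(x,y)\,:\,y\neq a(x)\}}[3]$; see \cite[Example 3.11]{GKS12} and \cite{Ara25}. It sends $F$ to an object $F'$ which fits in a triangle
\[ a_*F[2]\longrightarrow F'\longrightarrow R\Gamma(Y;F)\otimes k_Y[3]\xrightarrow{\ +1\ }. \]
Since $m$ vanishes on constant sheaves, this flow has shift $2$, and its inverse has shift $-2$. The shift of our isotopy along a chosen component is even by Lemma~\ref{L.shift}. So we can make it zero, and apply Proposition~\ref{P.sphere}.
\end{proof}

\section{The fundamental groupoid of the exterior}\label{S.groupoid}

We return to the setting of Section~\ref{SS.setup}. Let $Y$ be the universal cover of $M^+$, and let $N,N',\tilde E,\tilde E'$ be the preimages of $T,T',E,E'$. The contact isotopy lifts to $ST^*Y$ and commutes with the deck transformations. We take for $U$ the preimage of a small neighbourhood of $M^+\sms\mathring M$. The lifted isotopy defines an equivariant lift $\tilde h:\dd\tilde E\to\dd\tilde E'$ of $h$, which is the identity over $\dd M$.

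\begin{lem}\label{L.cover}
If $\dd M\neq\emptyset$, or if $\pi_1(M)$ is not virtually cyclic, the lifted isotopy is support-preserving.
\end{lem}

\begin{proof}
We apply Lemma~\ref{L.criterion}. In the first case $U\neq\emptyset$. If $M$ is closed, the stabiliser of a component $K$ of $N$ is cyclic, and $Z_K$ is the orbit of a compact set under this stabiliser. So $Z_K$ is closed, and it can equal $Y$ only if the stabiliser has finite index.
\end{proof}

Working in $Y$ also gives control on the units of the group ring, even when $\pi_1(E)$ has torsion.

\begin{lem}\label{L.units}
Let $O$ be a connected open subset of a simply connected 3-manifold $Y$ without boundary. The only units of $\FF_2[\pi_1(O)]$ are the elements of $\pi_1(O)$.
\end{lem}

\begin{proof}
A group is {\it locally indicable} if each of its non-trivial finitely generated subgroups surjects onto $\ZZ$. By Higman \cite{Hig40}, the group ring of such a group over a field has only trivial units. So it suffices to show that $\pi_1(O)$ is locally indicable.

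A finitely generated subgroup of $\pi_1(O)$ is finitely presented \cite{Sco73}. Its inclusion therefore factors, injectively, through $\pi_1(W)$ for some compact connected 3-dimensional submanifold $W\subset O$. The group $\pi_1(W)$ is the free product of the groups of the prime summands of $W$. A closed summand is also a connected summand of $Y$, so it is simply connected. A summand with boundary is a ball, or is orientable and irreducible with positive first Betti number. In the latter case its group is locally indicable \cite[Lemma 2]{HS85}. Finally, free products of locally indicable groups are locally indicable, by the Kurosh theorem.
\end{proof}

For a manifold $W$, let $\Pi(W)$ be the groupoid whose objects are the points of $\dd W$ and whose morphisms are the homotopy classes of paths in $W$. We say that a functor $\theta:\Pi(E)\to\Pi(E')$ {\it extends} $h$ if it is $h$ on objects and $\theta[\gamma]=[h\circ\gamma]$ for every path $\gamma$ in $\dd E$.

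\begin{prop}\label{P.groupoid}
Assume that the lifted isotopy is support-preserving. Then $\tilde h$ extends to an isomorphism $\tilde\theta:\Pi(\tilde E)\to\Pi(\tilde E')$ which commutes with the deck transformations. It descends to an isomorphism $\theta:\Pi(E)\to\Pi(E')$ extending $h$.
\end{prop}

\begin{proof}
The manifold $\tilde E$ is a deformation retract of $Y\sms N$. So Proposition~\ref{P.conseq}(c) gives an equivalence $\Psi$ between local systems on $\tilde E$ and on $\tilde E'$. The two isomorphisms given there glue to a natural isomorphism of local systems
\[ \eta:A|_{\dd\tilde E}\simeq\tilde h^*\big((\Psi A)|_{\dd\tilde E'}\big). \]

Let $b,c\in\dd\tilde E$. By the Yoneda lemma, the linear maps $A_b\to A_c$ which are natural in $A$ form a vector space with basis the classes of paths from $b$ to $c$, acting by parallel transport. Since $\Psi$ is an equivalence, conjugation by $\eta$ gives linear isomorphisms
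\[ k\big[\Pi(\tilde E)(b,c)\big]\longrightarrow k\big[\Pi(\tilde E')(\tilde hb,\tilde hc)\big], \]
compatible with composition. By Lemma~\ref{L.units}, the invertible elements on both sides are exactly the classes of paths. So these maps restrict to an isomorphism of groupoids $\tilde\theta$. It extends $\tilde h$ because $\eta$ commutes with parallel transport along $\dd\tilde E$.

The deck transformations preserve $\hat\La$ and $U$. The isomorphism $\eta$ was built from these data without choices, the identification $\Phi k_N\simeq k_{N'}$ being unique. Hence $\tilde\theta$ is equivariant. It descends because $\Pi(E)$ is the quotient of $\Pi(\tilde E)$ by the deck group.
\end{proof}

\begin{lem}\label{L.aspherical}
In the situation of Proposition~\ref{P.groupoid}, assume that $E$ is aspherical. Then so is $E'$, and $h$ extends to a homotopy equivalence $E\to E'$ inducing $\theta$.
\end{lem}

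\begin{proof}
For a local system $A$ of abelian groups on $E$, the group $H^1(E,\dd E;A)$ classifies the extensions of the constant system $\ZZ$ by $A$, together with a splitting over $\dd E$. So it is preserved by $\theta$. Poincar\'e--Lefschetz duality in the universal cover of $E$ and the Hurewicz theorem give
\[ H^1(E,\dd E;\ZZ[\pi_1E])\simeq\pi_2(E), \]
and likewise for $E'$. Hence $\pi_2(E')=0$. The universal cover of $E'$ has non-empty boundary, so its $H_3$ vanishes, and it is contractible.

To extend $h$, triangulate $E$ and join each interior vertex to the boundary by a path. Then $\theta$ prescribes the extension to the 1-skeleton. It extends over the 2-cells because $\theta$ is a functor extending $h$, and over the 3-cells because $\pi_2(E')=0$. The resulting map induces an isomorphism on $\pi_1$, so it is a homotopy equivalence.
\end{proof}

\section{An invariant of braids}\label{S.braids}

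For a path $g=(g_z)_{z\in[-1,1]}$ of diffeomorphisms of $\Si$, constant near the ends, we set $\bar g(x,z)=(g_z(x),z)$. We use two facts about compact surfaces.
\begin{enumerate}
\item[(S1)] A diffeomorphism of a surface with non-empty boundary which is homotopic to the identity rel boundary is isotopic to it rel boundary \cite{Eps66}.
\item[(S2)] The identity component of $\Diff(\Si\text{ rel }\dd\Si)$ is contractible, with four exceptions. For $S^2$ and $\RR P^2$ it retracts onto $SO(3)$. For the torus and the Klein bottle, evaluation at a point embeds its fundamental group into $\pi_1(\Si)$. See \cite{Gra73}.
\end{enumerate}

\subsection{The full twist of the sphere}

The non-trivial loop in $SO(3)$ is invisible to fundamental groupoids. We detect it by a cup square.

\begin{lem}\label{L.twist}
Let $g$ be a loop in $\Diff(S^2)$ based at the identity, and $K=\{x\}\times[-1,1]$. Assume that there is a Legendrian isotopy rel boundary from $\La_K$ to $\La_{\bar g(K)}$ such that $\bar g_*^{-1}\vphi$ is isotopic to the identity of $\La_K$ rel boundary. Then $g$ is null-homotopic.
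\end{lem}

\begin{proof}
Glue the two ends of $S^2\times[-1,1]$ to get $Y=S^2\times S^1$, in which $K$ becomes a circle. The Hamiltonian vanishes near the gluing sphere. So $\Phi k_K\simeq k_{\bar g(K)}$ by Lemma~\ref{L.criterion} and Proposition~\ref{P.conseq}. Let
\[ X=Y\times[0,1]\,/\,(y,0)\sim(\bar g(y),1). \]
The coordinates $(z,t)$ make $X$ an $S^2$-bundle $\varpi:X\to T^2$ with clutching loop $g$. Let $w$ be the generator of $H^2(T^2;k)$.

Suppose that $g$ is not null-homotopic. Then $X$ is the sphere bundle of an oriented rank 3 bundle $W$ with $w_2(W)=w$. Since $TX\oplus\RR\simeq\varpi^*W\oplus\RR^2$, we get $w_2(X)=\varpi^*w$, which is Poincar\'e dual to a fibre. By the Wu formula,
\begin{equation}\label{Eq.Wu}
\langle c^2,[X]\rangle=\langle c,[S^2]\rangle\qquad\text{for all }c\in H^2(X;k).
\end{equation}
We construct a class which violates this identity.

\medskip\noindent{\it First step: a sheaf on $X$.}
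The complex $\hat k_K$ is the constant sheaf on $K\times\RR$ near $t=0$, and on $\bar g(K)\times\RR$ near $t=1$. Cover $X$ by $X_1=Y\times(0,1)$ and a product neighbourhood $X_2$ of $\{t=0\}$. Complexes on two open sets can be glued along an isomorphism over the intersection. So we get a complex $\G$ on $X$ which restricts to $\hat k_K$ on $X_1$, and to the pullback of $k_K$ on $X_2$.

Let $F_1,F_2\in\{k_X,\G\}$, and write $\Hom^n(F_1,F_2)=\Hom(F_1,F_2[n])$. By Theorem~\ref{T.GKS}, these groups, computed over $X_1$, over $X_2$ or over a component of $X_1\cap X_2$, restrict isomorphically to a slice $Y$. On a slice we have
\[ \Hom^n(k_Y,k_K)=\Hom^n(k_K,k_K)=H^n(S^1;k),\qquad\Hom^n(k_K,k_Y)=H^{n-2}(S^1;k). \]
These spaces have dimension at most one over $\FF_2$, so the monodromy acts trivially on them. For these three pairs the Mayer--Vietoris sequence therefore becomes
\[ 0\to\Hom^{n-1}_Y\to\Hom^n_X\to\Hom^n_Y\to0. \]

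Two things follow. First, $\Hom^2(\G,\G)$ is one-dimensional. Second, there are morphisms $\alpha:k_X\to\G$ and $\beta:\G\to k_X[2]$ which restrict on $Y$ to the restriction map and to the Thom class of $K$. The class $c=\beta\alpha\in H^2(X;k)$ restricts on $Y$ to the Poincar\'e dual of $K$. Hence $\langle c,[S^2]\rangle=1$.

\medskip\noindent{\it Second step: $\alpha\beta=0$.}
The complex $\G$ is microsupported in a closed Legendrian $L\subset ST^*X$, which is the mapping torus of $\bar g_*^{-1}\vphi$ acting on the torus $\La_K$. By hypothesis $L\simeq T^3$. The classes of $dz$ and $dt$ are linearly independent in $H^1(L;k)$: the second is non-zero and vanishes on $\La_K$, while the first does not vanish on $\La_K$. So their product, which is the pullback of $w$, is non-zero in $H^2(L;k)$.

As in Lemma~\ref{L.transport}, $\muhom(\G,\G)$ is locally constant on $L$. It has rank one in degree zero, so it is $k_L$. The direct image of $\muhom$ to the base is $R\mathcal{H}om$ \cite[Proposition 4.4.2]{KS90}. Restricting to $L$ thus gives a map
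\[ \rho:\Hom^2(\G,\G)\longrightarrow H^2(L;k). \]
The composite $H^2(X;k)\to\Hom^2(\G,\G)\to H^2(L;k)$ is the pullback, because $\Id_\G$ gives the non-zero section of $k_L$, as one sees near $t=0$. This composite is non-zero on $\varpi^*w$. Since $\Hom^2(\G,\G)$ is one-dimensional, $\rho$ is injective.

The morphism $\alpha\beta:\G\to\G[2]$ factors through $k_X[2]$, and $\muhom(\G,k_X)$ vanishes away from the zero section. So $\rho(\alpha\beta)=0$, and $\alpha\beta=0$. Therefore $c^2=\beta(\alpha\beta)\alpha=0$, which contradicts \eqref{Eq.Wu}.
\end{proof}

\subsection{Proof of Theorem \ref{T.braids}}

Equivalent braids have Legendrian isotopic conormals. Conversely, fix a Legendrian isotopy rel boundary from $\La_B$ to $\La_{B'}$. Stack the inverse of $B$ on top of both braids, and extend the isotopy by the identity. This reduces us to the case $B=P\times[-1,1]$, and we must show that $B'$ is trivial.

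An arc joining the two ends of a component of $\La_B$ is homotopic, with fixed endpoints, to an arc in $\La_{B'}$. Projecting to $\Si$, we see that $B'$ is pure and that each of its strands is a null-homotopic loop.

\paragraph{Choice of an ambient isotopy.} Choose a path $g$ in $\Diff(\Si\text{ rel }\dd\Si)$ with $g_{-1}=\Id$ and $\bar g(B)=B'$. The strands being null-homotopic, $g_1$ preserves the local orientation at each point of $P$. So we may assume that $g_1$ is the identity near a union $\Delta$ of small disks around $P$.

On each annulus of $\La_B$, the diffeomorphism $\bar g_*^{-1}\vphi$ is isotopic rel boundary to a power of the Dehn twist. Precomposing $g$ with full rotations of the disks, cut off outside slightly larger disks, changes these powers arbitrarily. So we may assume that
\begin{equation}\label{Eq.framing}
\bar g_*^{-1}\vphi\ \text{ is isotopic to the identity of $\La_B$ rel boundary.}
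\end{equation}

\paragraph{Closing up the path.} Let $\Si_0=\Si\sms\mathring\Delta$. Take $E=\Si_0\times[-1,1]$, $E'=\bar g(E)$ and $e'=\bar g\,e\,\bar g_*^{-1}$. The exterior $E$ is aspherical. By Lemma~\ref{L.cover}, Proposition~\ref{P.groupoid} and Lemma~\ref{L.aspherical}, the map $\bar g^{-1}h:\dd E\to\dd E$ extends to a map $E\to E$.

By \eqref{Eq.framing}, $\bar g^{-1}h$ is homotopic to the map which is $g_1^{-1}$ on $\Si_0\times\{1\}$ and the identity on the rest of $\dd E$. So this map also extends over $E$. Projecting the extension to $\Si_0$ gives a homotopy rel boundary from the identity to $g_1^{-1}|_{\Si_0}$.

By (S1), there is a path $(r_z)$ from $\Id$ to $g_1^{-1}$ among the diffeomorphisms which are the identity on $\Delta\cup\dd\Si$. Replace $g_z$ by $g_zr_z$. This changes neither $B'$ nor \eqref{Eq.framing}, and now $g$ is a loop.

\paragraph{The loop is null-homotopic.} Since $B'$ is traced by $g_z(P)$, it suffices to show that $g$ is null-homotopic. If $\Si$ is neither $S^2$ nor $\RR P^2$, this follows from (S2), because the strands are null-homotopic. If $\Si=S^2$, apply Lemma~\ref{L.twist} to one strand.

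If $\Si=\RR P^2$, lift $g$ and the contact isotopy to the double cover. By (S2) the lift of $g$ is a loop, and it is null-homotopic if and only if $g$ is. Condition \eqref{Eq.framing} holds for a lift of one strand, so Lemma~\ref{L.twist} applies again. \qed

\section{An invariant of tangles}\label{S.tangles}

We use three classical results about compact connected 3-manifolds.
\begin{enumerate}
\item[(M1)] A homotopy equivalence between aspherical manifolds with non-empty boundary, which restricts to a diffeomorphism of the boundaries, is homotopic rel boundary to a diffeomorphism. This is Waldhausen's theorem \cite{Wal68}, in the form of \cite[Theorem 13.6]{Hem76}, which allows non-orientable manifolds and compressible boundary.
\item[(M2)] A $\pi_1$-trivial diffeomorphism of $M$ is isotopic to the identity rel boundary if $M$ is aspherical. The same holds if $M=S^3/\Gamma$ and the diffeomorphism preserves orientation.
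\item[(M3)] The interior of an aspherical manifold is covered by $\RR^3$; see \cite{Wal68,AFW15}.
\end{enumerate}
In the aspherical case of (M2), the diffeomorphism is homotopic to the identity rel boundary. Homotopy implies isotopy by \cite{Cer68} for the ball, by \cite{Wal68,Hat76} for Haken manifolds, and by geometrisation together with \cite{Sco85,BO91,GMT03} for the others. In the spherical case, the diffeomorphism is isotopic to an isometry \cite{Cer68,McC02}. This isometry lifts to the centraliser of $\Gamma$ in $SO(4)$, which is connected.

\subsection{Aspherical exteriors}

\begin{prop}\label{P.diffeo}
Assume that the lifted isotopy of Section~\ref{S.groupoid} is support-preserving, and that $E$ is aspherical. Then $h$ extends to a $\pi_1$-trivial diffeomorphism $f$ of $M$ with $f(T)=T'$. If $M$ is oriented, $f$ preserves orientation.
\end{prop}

\begin{proof}
By Lemma~\ref{L.aspherical} and (M1), $h$ extends to a diffeomorphism $E\to E'$ inducing $\theta$. By Proposition~\ref{P.conseq}(b), $h$ preserves meridians. So on the boundary of each tube, which is an annulus, a torus or a Klein bottle, it is isotopic rel boundary to an isomorphism of orthogonal circle bundles. It therefore extends over the tubes, sending $T$ to $T'$ and fixing $\dd M$. This defines $f$. The claim about orientation also follows from Proposition~\ref{P.conseq}(b).

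Let $\tilde f$ be the lift of $f$ which agrees with $\tilde h$ at one point $b\in\dd\tilde E$. If $\gamma$ is a path in $\tilde E$ from $b$ to $c\in\dd\tilde E$, then $\tilde f\circ\gamma$ and $\tilde\theta[\gamma]$ start at the same point and project to the same class in $E'$. So $\tilde f(c)=\tilde h(c)$. As $\tilde h$ is equivariant and is the identity over $\dd M$, the same holds for $\tilde f$.
\end{proof}

Theorem~\ref{T.diffeo} follows from this proposition and Lemma~\ref{L.cover}.

\subsection{Proof of Theorem \ref{T.tangles}}

An isotopy of tangles gives a Legendrian isotopy, which preserves the orientation of the conormal when $M$ is oriented. We prove the converse for (a) and (b) together.

\paragraph{Non-empty tangles with aspherical exterior.} If $M$ is aspherical, Lemma~\ref{L.cover} applies, because the group of a closed aspherical 3-manifold is not virtually cyclic. Proposition~\ref{P.diffeo} and (M2) then show that $T$ is isotopic to $T'$.

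Let $M=S^3/\Gamma$. The geodesic flow commutes with $\Gamma$. So by Corollary~\ref{C.sphere} we may assume that the lifted isotopy is support-preserving, after possibly replacing $T'$ by its antipodal image. The antipodal map of $M$ is isotopic to the identity by (M2), so this replacement is harmless. We conclude by Proposition~\ref{P.diffeo} and (M2) as before. In particular (b) holds for non-split links in $S^3$.

\paragraph{Splitting.} Every sphere in $M$ bounds a ball. Splitting along spheres, we can thus write
\[ T=T_0\sqcup L_1\sqcup\dots\sqcup L_r. \]
Here $T_0$ has irreducible exterior, and the $L_i$ are non-empty non-split links in disjoint balls $\Delta_i\subset\mathring M\sms T_0$. If $M=S^3$ we take $T_0=\emptyset$. Decompose $T'$ in the same way, with principal part $T'_0$ and balls $\Delta'_j$.

Assume $M\neq S^3$. If $T_0$ is non-empty, its exterior is $P^2$-irreducible with non-empty boundary, hence aspherical. Conversely, a union of components $S\subset T$ with aspherical exterior misses every $\Delta_i$. Otherwise $\dd\Delta_i$ would also bound a ball on its other side, and $M$ would be $S^3$. So $T_0$ is the union of all such $S$.

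Apply the previous paragraph to each non-empty $S$ of this kind, and likewise to the reversed isotopy. We find that $\vphi$ matches $T_0$ with $T'_0$, and that these two tangles are isotopic rel boundary.

\paragraph{Local links.} By (M3), we may view the universal cover of $\mathring M$ as an open subset of $S^3$, with compatible orientation if $M$ is oriented. Lift $L_i$ to a link $\tilde L_i$ inside one lift of $\Delta_i$. The lifted isotopy carries $\La_{\tilde L_i}$ to the conormal of a compact link $\tilde L$. This link consists of one lift of each component of $T'$ matched with $L_i$.

If $M$ is aspherical, this Legendrian isotopy takes place over a compact subset of $\RR^3$. After cutting off the Hamiltonian, Lemma~\ref{L.criterion} and Proposition~\ref{P.conseq}(b) show that it preserves orientation. If $M$ is spherical, it does so by hypothesis. In both cases the result for non-split links in $S^3$ shows that $\tilde L$ is isotopic to $\tilde L_i$ in $S^3$.

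In particular $\tilde L$ is non-split, so it lies in a single lift of a single ball $\Delta'_j$. The same argument for the reversed isotopy shows that $L_i$ is matched with all of $T'\cap\Delta'_j$. So the balls correspond bijectively. After renumbering, there are diffeomorphisms
\[ (\Delta_i,L_i)\longrightarrow(\Delta'_i,T'\cap\Delta'_i), \]
which preserve orientation if $M$ is oriented.

After an ambient isotopy we may assume $T_0=T'_0$. The manifold $\mathring M\sms T_0$ is connected, and it is orientable only if $M$ is. By the disk theorem, the diffeomorphisms above are induced by a compactly supported isotopy of $\mathring M\sms T_0$. This isotopy carries $T$ to $T'$. \qed

\subsection{A counterexample and the remaining cases}

\begin{ex}\label{E.lens}
Let $\zeta=\exp(2\pi\sqrt{-1}/5)$, and let $L(5,2)$ be the quotient of $S^3\subset\mathbb{C}^2$ by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^2z_2)$. Let $K_1$ and $K_2$ be the images of the circles $\{z_2=0\}$ and $\{z_1=0\}$. The geodesic flow at time $\pi/2$ is $(x,v)\mapsto(v,-x)$. It maps the unit normal bundle of the first circle onto that of the second, so $\La_{K_1}$ and $\La_{K_2}$ are Legendrian isotopic. But $K_1$ represents $\pm1$ in $\pi_1(L(5,2))=\ZZ/5$, and $K_2$ represents $\pm2$. So the two knots are not even homotopic.
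\end{ex}

We do not know whether the orientation can be forgotten in $S^3$ itself. For knots, Theorem~\ref{T.tangles}(b) shows that a Legendrian isotopy class contains the conormals of at most two knot types, since two orientation-reversing isotopies compose to an orientation-preserving one. When $M$ is not $P^2$-irreducible, we obtain isotopies only for braids, and otherwise only the diffeomorphisms of Theorem~\ref{T.diffeo}. Finally, our proofs do not use the sutured exact triangle, and they say nothing about its conjectured invariance \cite[Conjecture 3]{Dat22a}.

\end{document}
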